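\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\partial\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[Stable recovery of both the source and the speed]{Stable recovery of both the source and the speed in multiwave tomography with piecewise smooth sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of both the sound speed and the source in thermoacoustic and photoacoustic tomography from one boundary measurement. At a smooth source, the linearized problem is known to be unstable in every Sobolev scale. We show that jumps of the source across finitely many smooth surfaces can remove the instability. If the speed is simple, then for a dense set of piecewise smooth sources the linearized problem is Lipschitz stable, and the non-linear one is uniquely solvable and H\"older stable with any exponent less than one.
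\end{abstract}

\maketitle

\section{Introduction}
In thermoacoustic and photoacoustic tomography, a short electromagnetic pulse heats the tissue, and the resulting pressure wave is recorded around the body. The wave solves
\begin{equation}\label{wave}
(\partial_t^2-c^2\Delta)u=0\quad\text{in }(0,T)\times\R^n,\qquad u|_{t=0}=f,\quad \partial_tu|_{t=0}=0,
\end{equation}
and the measurement is
\[
\Lambda_cf=u|_{(0,T)\times\bo}.
\]
Here $n\ge2$, and $\Omega$ is a bounded domain with a smooth strictly convex boundary. We fix a smooth domain $\Omega_0\Subset\Omega$ and a compact set $\K\subset\Omega_0$. A \emph{speed} is a smooth function $c>0$ equal to $1$ outside $\K$. A \emph{source} is a real $L^2$ function supported in $\bar\Omega_0$. Let $T(\Omega)$ be the supremum of the lengths of the geodesics of $c^{-2}\dd x^2$ in $\bar\Omega$. The speed is \emph{non-trapping} if $T(\Omega)<\infty$, and \emph{simple} if, in addition, there are no conjugate points in $\bar\Omega$.

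Each of $f$ and $c$ can be recovered stably, under suitable conditions, when the other one is known \cite{SU09,SU13}. In practice both are unknown, see \cite{HKN}. Stefanov and Uhlmann \cite{SU-inst} linearized the joint problem at a smooth pair $(c,f)$ and proved that no stability estimate holds in any Sobolev norms. They left open whether the linearization is injective.

Uniqueness has since been proved for radial speeds \cite{FH}, under harmonicity assumptions \cite{LU,KM}, for ordered speeds \cite{KU}, for some piecewise constant speeds \cite{KL}, under a constitutive relation between $c$ and $f$ \cite{Mor}, and in one dimension \cite{Fe}. The stability estimates we know of either concern such special speeds \cite{KL}, or assume an inequality between the error in the speed and the error in the source \cite{Ac,MZ}. General smooth speeds have been recovered from point sources filling a region \cite{ISTU}. The scattering relation has been recovered from one known source with a dense set of singularities \cite{HLO}.

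The sources met in imaging are not smooth. Their standard model is
\begin{equation}\label{ps}
f=f_0+\sum_{j=1}^Jf_j\mathbf 1_{\Omega_j}.
\end{equation}
Here the $f_j$ are smooth and real, and $\supp f_0\subset\bar\Omega_0$. For $j\ge1$, the $\Omega_j\Subset\Omega_0$ are domains with smooth, pairwise disjoint boundaries, and $f_j\ne0$ on $\partial\Omega_j$. We call such a source \emph{piecewise smooth}, and we call $\Gamma=\bigcup_{j\ge1}\partial\Omega_j$ its interface. Let $\delta\Lambda\{\delta f,h\}$ be the linearization of $\Lambda_cf$, where $\delta f$ is the variation of $f$, supported in $\bar\Omega_0$, and $h$ is the variation of $c^{-2}$, supported in $\K$. Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal B$ be a set of simple speeds, compact in $C^\infty$, with $T>T(\Omega)$ for each of them. Let $c\in\mathcal B$ and $M>0$. Every piecewise smooth source is the limit, in $BV$ and in $L^\infty$, of piecewise smooth sources $f$ with the following properties.

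(a) For all large integers $s$, the linearization at $(c,f)$ satisfies
\begin{equation}\label{lin}
\|\delta f\|_{H^{-2}}+\|h\|_{H^s}\le C\|\delta\Lambda\{\delta f,h\}\|_{H^{s+1}}.
\end{equation}

(b) For every $k$ and every $0<\mu<1$ there is $C$ such that
\begin{equation}\label{nonlin}
\|\tilde c-c\|_{C^k}+\|\tilde f-f\|_{H^{-2}}\le C\|\Lambda_{\tilde c}\tilde f-\Lambda_cf\|_{H^{-2}}^\mu
\end{equation}
for all $\tilde c\in\mathcal B$ and all sources $\tilde f$ with $\|\tilde f\|_{L^2}\le M$.
\end{theorem}

In (b), the two pairs need not be close, and $\tilde f$ need not be piecewise smooth. The theorem is deduced from three more precise ones, which rest on a geometric condition on $\Gamma$.

Let $\varphi^t$ be the Hamiltonian flow of $|\xi|_c=c|\xi|$. A \emph{ray} is a curve $t\mapsto\varphi^t(p)=(\gamma(t),\omega(t))$, where $p$ is a unit covector over $\Omega_0$. The jumps of $f$ travel along the rays issued from the unit conormals $q$ to $\Gamma$. Let $\pi(t,q)$ be the base point of $\varphi^t(q)$. A \emph{crossing} of the ray $p$ is a pair $(t,q)$ with
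\[
\pi(t,q)=\gamma(t)\in\K.
\]
Write $\varphi^t(q)=(\gamma(t),\nu)$. The covector $(\gamma(t),\omega(t)-\nu)$ is the \emph{transfer} of the crossing, and its length $|\omega(t)-\nu|_c$ is the \emph{deflection}. The crossing is \emph{regular} if the deflection is not zero and $\pi$ is a local diffeomorphism at $(t,q)$, i.e., there is no caustic there. Our visibility condition reads:
\begin{itemize}
\item[(V)] For each $x\in\K$ and $\xi\ne0$ there is a ray whose crossings are all regular, such that one of them has transfer $(x,\lambda\xi)$ with $\lambda>0$, and all the others have a strictly larger deflection.
\end{itemize}
We write $H^s(\K)$ for the elements of $H^s$ supported in $\K$.

\begin{theorem}\label{fredholm}
Let $c$ be non-trapping, let $T>T(\Omega)$, and let $f$ be piecewise smooth with $\Gamma$ satisfying (V). There is $s_0$ such that, for integers $s\ge s_0$, the kernel of $\delta\Lambda$ in $\mathcal E'(\bar\Omega_0)\times H^s(\K)$ is finite dimensional and independent of $s$.

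If this kernel is trivial, then \eqref{lin} holds. Moreover, for every $k$ and $0<\mu<1$ there is $k'$ with the following property. For each $M$ there are $\eps,C>0$ such that \eqref{nonlin} holds whenever $\|\tilde c\|_{C^{k'}}+\|\tilde f\|_{L^2}\le M$ and $\|\tilde c-c\|_{L^\infty}\le\eps$.
\end{theorem}

Condition (V) is created by a cloud of small inclusions placed at random, whatever interfaces were there before.

\begin{theorem}\label{cloud}
Let $c$ be simple, and let $\Gamma_0$ be any interface, possibly empty. Let $S$ be a bounded convex domain whose boundary is smooth and positively curved. Let $\{y_j\}$ be a Poisson process of intensity $N$ in $\Omega_0$. With probability tending to $1$ as $N\to\infty$, the interface $\Gamma_0\cup\bigcup_j(y_j+\ell\,\partial S)$ satisfies (V) for all sufficiently small $\ell>0$.
\end{theorem}

\begin{theorem}\label{inj}
Let $c$ be simple, let $T>T(\Omega)$, and fix $\Omega_j$, $f_j$, $j\ge1$, so that (V) holds.

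(a) Let $\mathcal B\ni c$ and $M$ be as in Theorem~\ref{main}. For $f_0$ in an open and dense subset of $\{f_0\in C^\infty;\ \supp f_0\subset\bar\Omega_0\}$, the source \eqref{ps} has both properties of Theorem~\ref{main}.

(b) Let $c\equiv1$. Assume that some $\Omega_j$ is a ball centered outside the convex hull of $\K$, and that the corresponding $f_j$ is constant. Then $\delta\Lambda$ is injective for every $f_0$. For fixed $f$, it remains injective for all speeds close enough to $1$ in $C^\infty$.
\end{theorem}

Part (b) covers piecewise constant phantoms made of many small balls. In general, (V) and the injectivity of $\delta\Lambda$ survive small perturbations of the speed, the interface and the $f_j$, see Proposition~\ref{open}.

The jumps of $f$ give travel times only along an $(n-1)$-parameter family of geodesics, which is too small to determine $c$. We use instead the waves that $h$ scatters off the fronts of $u$. It is classical in seismic imaging that scattering off one front is described by a Fourier Integral Operator (FIO) \cite{Be,Ra}. Here many fronts act at once, and their contributions can cancel, as in \cite{SU-SAR}. The new point is that these contributions are ordered. A scattered wave of frequency $\lambda$ sees $h$ at frequency $\lambda$ times the deflection. Under (V), every component of $h$ can therefore be cancelled only by components of higher frequency, and in a Sobolev space of high order this coupling is essentially a contraction. A similar effect makes transfer operators of expanding maps quasi-compact \cite{Ru,FRS}. The passage to the non-linear problem follows \cite{SU-JFA}.

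We do not obtain stability for every piecewise smooth source. In particular, we do not know whether one convex inclusion is always enough, or whether exceptional $f_0$ really occur in Theorem~\ref{inj}(a).

\section{Preliminaries}
We extend the solutions of \eqref{wave} and of its linearization as even functions of $t$. By the finite speed of propagation, we may replace $\R^n$ by a flat torus so large that no wave or ray goes around it for $|t|\le T$. Then $Q=(-c^2\Delta)^{1/2}$ is a pseudodifferential operator ($\Psi$DO), symmetric with respect to $c^{-2}\dd x$. We have $u=\cos(tQ)f$, and $e^{-\ii tQ}$ is an FIO associated with $\varphi^t$. We use the calculus of FIOs as in \cite{Ho}. Since $\Omega$ is convex, a geodesic that leaves it does not return.

Pairings and transposes are bilinear, with respect to $\dd x$. Norms of boundary data are taken on $(0,T)\times\bo$, where $H^{-m}$ is the dual of $H_0^m$. We set $\Box=c^{-2}\partial_t^2-\Delta$ and assume $T>T(\Omega)$.

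We need two known estimates. By \cite{SU09}, $\Lambda_c$ is injective on sources supported in $\bar\Omega_0$, it is a sum of two FIOs of order zero of graph type, and time reversal is a left parametrix of the same kind. The usual compactness argument then gives, for distributions $f$ supported in $\bar\Omega_0$ and integers $m\ge0$,
\begin{equation}\label{known}
\|f\|_{H^{-m}}/C\le\|\Lambda_cf\|_{H^{-m}}\le C\|f\|_{H^{-m}}.
\end{equation}

Next, let $w$ be even in $t$ and solve the wave equation outside $\bar\Omega_0$, with zero Cauchy data there. For every integer $\sigma$ and every smooth cutoff $\zeta_1$ compactly supported in $\{|t|<T,\ x\notin\bar\Omega\}$,
\begin{equation}\label{ext}
\|\zeta_1w\|_{H^{\sigma-1}}\le C\|w|_{\bo}\|_{H^\sigma}.
\end{equation}
For $\sigma\ge0$ this follows from the regularity theory of the exterior Dirichlet problem \cite{LLT}; the compatibility conditions hold because $w=0$ near $\{0\}\times\bo$. For $\sigma<0$ it follows by duality. Indeed, the backward solution $z$ of the exterior problem with right-hand side $\Theta$ and zero Dirichlet data satisfies $\|\partial_\nu z\|_{H^{|\sigma|}}\le C\|\Theta\|_{H^{|\sigma|+1}}$.

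\begin{lemma}\label{energy}
Let $j=0$ or $j=2$, let $z\in C([-T,T];H^{-j})$ be even in $t$, and let $\supp h\subset\K$. The solution of $\Box r=-hz_{tt}$ with zero Cauchy data satisfies
\[
\sup_t\|r(t)\|_{H^{-j-1}}+\|r|_{\bo}\|_{H^{-j-2}}\le C\|h\|_{C^j}\sup_t\|z(t)\|_{H^{-j}}.
\]
\end{lemma}

\begin{proof}
We have $r=V_{tt}$, where $\Box V=-h(z-z(0))$ with zero Cauchy data. The energy estimate bounds $V$ in $C(H^{1-j})$, and the equation then bounds $r$. If $j=0$, then $V$ has a trace in $L^2$. If $j=2$, let $V_1$ be the result of integrating $V$ twice from $t=0$. Then $\Delta V_1=V$ near $\bo$, so $V_1$ is in $H^1$ there and has a trace in $L^2$. Finally, $r=\partial_t^4V_1$.
\end{proof}

The linearization is $\delta\Lambda\{\delta f,h\}=\dot u|_{(0,T)\times\bo}$, where
\begin{equation}\label{udot}
\Box\dot u=-hu_{tt},\qquad \dot u|_{t=0}=\delta f,\quad \partial_t\dot u|_{t=0}=0.
\end{equation}
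By Lemma~\ref{energy}, $\|\delta\Lambda\{0,h\}\|_{H^{-2}}\le C\|h\|_{L^\infty}\|f\|_{L^2}$. Together with \eqref{known}, this gives
\begin{equation}\label{df}
\|\delta f\|_{H^{-m}}\le C\|\delta\Lambda\{\delta f,h\}\|_{H^{-m}}+C\|h\|_{L^\infty},\qquad m\ge2.
\end{equation}
Similarly, the solution $\tilde u$ for a pair $(\tilde c,\tilde f)$ satisfies $\Box\tilde u=-h\tilde u_{tt}$ with $h=\tilde c^{-2}-c^{-2}$. If $\tilde c$ stays between two positive constants, Lemma~\ref{energy} gives
\begin{equation}\label{cont}
\sup_t\|\tilde u(t)-\cos(tQ)\tilde f\|_{H^{-1}}+\|(\Lambda_{\tilde c}-\Lambda_c)\tilde f\|_{H^{-2}}\le C\|h\|_{L^\infty}\|\tilde f\|_{L^2}.
\end{equation}

\section{Analysis of the linearized operator}\label{sec3}

\subsection{Elimination of $\delta f$}
Fix an even $\chi\in C_0^\infty(-T,T)$ equal to $1$ near $[-T(\Omega),T(\Omega)]$. For $\psi\in C_0^\infty(\Omega_0)$, set $v=e^{-\ii tQ}\psi$ and
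\[
A\psi(x)=\int\chi(t)\,u(t,x)\,v_{tt}(t,x)\,\dd t,\qquad R\psi=2\chi'v_t+\chi''v.
\]
Pairing \eqref{udot} with $\chi v$ and integrating by parts, we get
\begin{equation}\label{ident}
\langle A^th,\psi\rangle=-\iint(c^{-2}\dot u+hu)\,R\psi\,\dd x\,\dd t.
\end{equation}

Choose $\zeta(x)$ equal to $1$ near $\bar\Omega$, and supported so close to $\bar\Omega$ that no ray is over $\supp\zeta$ when $t\in\supp\chi'$. Then $\zeta R$ is smoothing. Hence
\[
\langle\mathcal R\{\delta f,h\},\psi\rangle=\iint\zeta\,(c^{-2}\dot u+hu)\,R\psi\,\dd x\,\dd t
\]
defines a continuous map $\mathcal R:H^{-m}\times L^\infty(\K)\to C^\infty(\Omega_0)$ for every $m$. What remains of the right-hand side of \eqref{ident} involves $\dot u$ only outside $\bar\Omega$. Since $R$ has order one, \eqref{ext} yields, for all integers $\sigma$ and all $U\Subset\Omega_0$,
\begin{equation}\label{data}
\|A^th+\mathcal R\{\delta f,h\}\|_{H^{\sigma-2}(U)}\le C\|\delta\Lambda\{\delta f,h\}\|_{H^\sigma}.
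\end{equation}

\subsection{The microlocal structure of $A$}
In this subsection and the next one, $f$ is piecewise smooth.

\begin{lemma}\label{fio}
Let $p$ be a ray whose crossings are all regular. Then they are finite in number. Microlocally near $p$, and modulo an operator whose kernel is smooth for $x$ near $\K$, we have $A=\sum_iF_i$, with one term for each crossing. Here $F_i$ is an FIO of order one, elliptic at $p$, associated with a canonical transformation $\kappa_i$, and $\kappa_i(p)$ is the transfer of the $i$-th crossing.
\end{lemma}

\begin{proof}
The source $f$ is conormal to $\Gamma$, with an elliptic symbol of order $-1$. We have $u=(u_++\bar u_+)/2$, where $u_+=e^{-\ii tQ}f$ is a Lagrangian distribution associated with the flowout of $N^*\Gamma$. Near a regular crossing $(t_0,q)$, the time is a smooth function $t=\phi(x)$ of $x=\pi(t,q)$, and $\dd\phi=\nu$ by the Gauss lemma. The corresponding microlocal piece of $\bar u_+$ is therefore
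\begin{equation}\label{conormal}
\int_0^\infty e^{\ii\sigma(t-\phi(x))}a(x,\sigma)\,\dd\sigma,
\end{equation}
with $a$ an elliptic symbol of order $-1$. At the crossing,
\begin{equation}\label{transv}
\frac{\dd}{\dd t}\big(t-\phi(\gamma(t))\big)=1-\langle\omega,\nu\rangle_c=\tfrac12|\omega-\nu|_c^2>0.
\end{equation}
So the crossings are isolated. They form a compact set, hence a finite one.

Let $\WF(\psi)$ be close to $p$. On $\WF(v)$ and on $\WF(u_+)$, the variable dual to $t$ is negative; on $\WF(\bar u_+)$ it is positive. Integration in $t$ thus removes all the singularities of $uv_{tt}$ near $\K$, except for those of the products of $v_{tt}$ with the pieces \eqref{conormal}, localized near the crossings.

For $t$ near $t_0$, geometric optics gives, modulo a smoothing operator,
\[
v(t,x)=\int e^{\ii\Psi(t,x,\eta)}b(t,x,\eta)\,\hat v(t_0,\eta)\,\dd\eta,
\]
where $\Psi_t=-c|\Psi_x|$, $\Psi|_{t=t_0}=x\cdot\eta$, and $b$ is elliptic of order zero. We apply the stationary phase method in $(t,\sigma)$. The critical point $t=\phi(x)$, $\sigma=-\Psi_t$ is non-degenerate, and the contribution of the crossing is
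\[
\int e^{\ii\Psi(\phi(x),x,\eta)}b_1(x,\eta)\,\hat v(t_0,\eta)\,\dd\eta,
\]
with $b_1$ elliptic of order one. At $x=\gamma(t_0)$, $\eta=\omega(t_0)$, the $x$-gradient of the phase is $\omega-\nu$. Its mixed Hessian is $\mathrm{Id}-\nu\otimes\dot\gamma$, whose determinant is the positive number \eqref{transv}. This is therefore an elliptic FIO of graph type, applied to $v(t_0)=e^{-\ii t_0Q}\psi$.
\end{proof}

\begin{proposition}\label{contraction}
Assume (V). There is a finite sum $E$ of FIOs of order $-1$ of graph type, with range supported in a compact subset of $\Omega_0$, and there is an operator $G$, bounded on every $H^s$, such that
\[
E^tA^th=h+G^th\qquad\text{if }\supp h\subset\K.
\]
Moreover, there is $s_0>n/2+1$ such that for all $s\ge s_0$ and all $h\in H^s$,
\begin{equation}\label{half}
\|h\|_{H^s}\le C\|h+G^th\|_{H^s}+C\|h\|_{H^{s-1}},
\end{equation}
and $h+G^th\in H^{s+1}$ implies $h\in H^{s+1}$.
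\end{proposition}

\begin{proof}
Fix a covector over $\K$, and take the ray $p$ given by (V). In Lemma~\ref{fio}, let $i=0$ correspond to the distinguished crossing. For some $\epsilon>0$,
\[
|\kappa_i|_c\ge(1+\epsilon)|\kappa_0|_c,\qquad i\ge1,
\]
in a conic neighborhood of $p$. Let $E_0$ be a microlocal inverse of $F_0$, and let $X$ be a $\Psi$DO of order zero microsupported near our covector. Then
\[
AE_0X=X+\sum_{i\ge1}F_iE_0X
\]
near $\K$, modulo a smoothing operator. Each $F_iE_0X$ is an FIO of order zero. Its canonical transformation $\kappa_i\kappa_0^{-1}$ multiplies the lengths of covectors by at least $1+\epsilon$.

We sum over a finite microlocal partition of unity near $\K$. This gives $AE=\mathrm{Id}+G$ near $\K$. Here $G$ is the sum of a smoothing operator and of finitely many FIOs $G_l$ of order zero, all of which multiply lengths by at least $1+\epsilon$, with a common $\epsilon>0$.

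We use the norm $\|(1+Q)^sh\|_{L^2}$ on $H^s$. Modulo an operator of order $-1$,
\[
(1+Q)^sG_l^t(1+Q)^{-s}=G_l^tB_{l,s},
\]
where $B_{l,s}$ is a $\Psi$DO of order zero. On the microsupport of $G_l^t$, its principal symbol is the $s$-th power of the ratio of the outgoing length to the incoming one. The transposes decrease lengths, so we can choose this symbol bounded by $(1+\epsilon)^{-s}$ everywhere. Therefore
\[
\|G^th\|_{H^s}\le C_0(1+\epsilon)^{-s}\|h\|_{H^s}+C_s\|h\|_{H^{s-1}},
\]
where $C_0=1+2\sum_l\|G_l\|_{L^2\to L^2}$ does not depend on $s$. Choose $s_0$ with $C_0(1+\epsilon)^{-s_0}<1/2$. Then \eqref{half} holds for $s\ge s_0$. It also holds with $G^t$ replaced by $\tau G^t$, $0\le\tau\le1$, so $\mathrm{Id}+G^t$ is Fredholm of index zero on $H^s$.

When we pass from $H^s$ to $H^{s+1}$, the kernel can only decrease, and the annihilator of the range can only increase. Since both indices vanish, neither changes. If $h+G^th\in H^{s+1}$, it is thus equal to $h'+G^th'$ for some $h'\in H^{s+1}$. Then $h-h'$ is in the kernel, so it is in $H^{s+1}$.
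\end{proof}

\subsection{The linear estimate}
Define
\begin{equation}\label{M}
\M\{\delta f,h\}=E^t\big(A^th+\mathcal R\{\delta f,h\}\big)=h+G^th+E^t\mathcal R\{\delta f,h\}.
\end{equation}
This operator is bounded from $H^{-m}\times H^s(\K)$ to $H^s$ for all $m$ and all $s\ge s_0$. Omitting the argument $\{\delta f,h\}$, we get from \eqref{data} that
\begin{equation}\label{Mdata}
\|\M\|_{H^{\sigma-1}}\le C\|\delta\Lambda\|_{H^\sigma}\qquad\text{for all integers }\sigma.
\end{equation}
By \eqref{half} and \eqref{df}, for $m\ge2$,
\begin{equation}\label{apriori}
\|h\|_{H^s}+\|\delta f\|_{H^{-m}}\le C\big(\|\M\|_{H^s}+\|\delta\Lambda\|_{H^{-m}}+\|h\|_{H^{s-1}}\big).
\end{equation}

Let $\{\delta f,h\}\in\mathcal E'(\bar\Omega_0)\times H^s(\K)$ be in the kernel of $\delta\Lambda$. Then $\delta f\in H^{-2}$ by \eqref{df}, and $\M=0$ by \eqref{Mdata}. By \eqref{M} and Proposition~\ref{contraction}, $h$ is smooth. So the kernel does not depend on $s$, and it is finite dimensional by \eqref{apriori}. If it is trivial, the compactness of the embedding $H^s\subset H^{s-1}$ removes the last term in \eqref{apriori}:
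\begin{equation}\label{sharp}
\|h\|_{H^s}+\|\delta f\|_{H^{-m}}\le C\big(\|\M\|_{H^s}+\|\delta\Lambda\|_{H^{-m}}\big).
\end{equation}
Together with \eqref{Mdata}, this proves \eqref{lin}, and with it the linear part of Theorem~\ref{fredholm}.

\begin{remark}
The right-hand side of \eqref{lin} is often infinite, because $h$ shifts the arrival times of the jumps. Estimate \eqref{sharp} does not have this defect: its two sides are equivalent norms. The quantity $\M$ is computed from the data, and it measures the data microlocally away from those arrivals.
\end{remark}

\section{The non-linear problem}\label{sec4}

\begin{proof}[End of the proof of Theorem~\ref{fredholm}]
Assume that $\delta\Lambda$ is injective. Set
\[
h=\tilde c^{-2}-c^{-2},\qquad\delta f=\tilde f-f,\qquad e=\|\Lambda_{\tilde c}\tilde f-\Lambda_cf\|_{H^{-2}}.
\]
The a priori bounds imply that $e$ is bounded, so we may assume $\mu>1/2$. Fix an integer $s\ge s_0$ with $s>k+2+n/2$, and then $k'>s$ with $s\le-5\mu+k'(1-\mu)$.

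The a priori bounds also show that $\M\{\delta f,h\}$ is bounded in $H^{k'}$, and that $\delta\Lambda\{\delta f,h\}$ is bounded in $H^{-4}$. We interpolate the $H^s$ norm of $\M$ between $H^{-5}$ and $H^{k'}$, and use \eqref{Mdata} and \eqref{sharp}. This gives
\begin{equation}\label{cond}
\|h\|_{H^s}\le C\|\delta\Lambda\{\delta f,h\}\|_{H^{-4}}^\mu.
\end{equation}

By \eqref{known} and \eqref{cont},
\begin{equation}\label{w}
\|\delta f\|_{H^{-2}}+\sup_t\|\tilde u(t)-u(t)\|_{H^{-2}}\le C(e+\|h\|_{L^\infty}).
\end{equation}
The remainder $r=\tilde u-u-\dot u$ solves $\Box r=-h(\tilde u-u)_{tt}$ with zero Cauchy data. By Lemma~\ref{energy} and \eqref{w},
\[
\|\delta\Lambda\{\delta f,h\}\|_{H^{-4}}\le Ce+C\|h\|_{C^2}(e+\|h\|_{L^\infty})\le C\big(e+\|h\|_{H^s}^2\big).
\]
Hence \eqref{cond} gives $\|h\|_{H^s}\le Ce^\mu+C\|h\|_{H^s}^{2\mu}$. If $\eps$ is small, then $\|h\|_{H^s}$ is small by interpolation. Since $2\mu>1$, the last term can be absorbed. Thus $\|h\|_{H^s}\le Ce^\mu$, and \eqref{nonlin} follows from this and \eqref{w}.
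\end{proof}

\section{Injectivity and global uniqueness}\label{sec5}
Let $I$ be the geodesic X-ray transform of $c^{-2}\dd x^2$. For simple speeds, $I$ is injective. Also, two simple speeds with the same distance function on $\bo\times\bo$ are equal. Both facts are due to Mukhometov and Romanov \cite{Mu,MR}, see also \cite{Sh}.

For smooth $h$ and any source $f$, we have $\langle A^th,\psi\rangle=-\int c^{-2}f\,B_h\psi\,\dd x$, where
\begin{equation}\label{Bh}
B_h=\int\chi(t)\cos(tQ)\,c^2h\,e^{-\ii tQ}\,\dd t\;Q^2.
\end{equation}
By Egorov's theorem, $e^{\ii tQ}c^2he^{-\ii tQ}$ is a smooth family of $\Psi$DOs of order zero. The part of $B_h$ coming from the term $e^{-\ii tQ}$ in $\cos(tQ)$ contains this family composed with $e^{-2\ii tQ}$. It is smoothing, by integration by parts in $t$. So $B_h$ is a $\Psi$DO, and its principal symbol over $\Omega$ is $\frac12|\xi|_c^2\,I(c^2h)$.

\begin{lemma}\label{layer}
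Let $\mathcal O\subset\Omega_0$ be an open set met by every geodesic through $\K$. Let $f$ be a source whose wave front set contains all the non-zero covectors over $\mathcal O$. Let $c$ and $\tilde c$ be simple, with $T>T(\Omega)$ for both.

(i) If $h$ is smooth and $\delta\Lambda\{\delta f,h\}=0$, then $h=0$ and $\delta f=0$.

(ii) If $\Lambda_{\tilde c}\tilde f=\Lambda_cf$, then $\tilde c=c$.
\end{lemma}

\begin{proof}
(i) By \eqref{data}, $A^th$ is smooth in $\Omega_0$. Hence $B_h$ cannot be elliptic at any covector over $\mathcal O$. So $I(c^2h)=0$ and $h=0$. Then $\delta f=0$ by \eqref{known}.

(ii) By \eqref{ext}, $u=\tilde u$ outside $\bar\Omega$ for $|t|<T$. Suppose that the boundary distance functions $d$ and $\tilde d$ differ. Then $\tilde d-d$ has a non-zero extremum at some $(x_1,x_2)$ with $x_1\ne x_2$. The tangential gradients of $d$ and $\tilde d$ agree there, so the two geodesics from $x_1$ to $x_2$ have the same directions at both ends. The $c$-geodesic meets $\K$, since otherwise the two would coincide. It therefore meets $\mathcal O$.

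Let $\Theta$ be the set of times at which a singularity of $u$ enters at $x_1$ along this geodesic. It is non-empty, and it lies in $(-d,0)$, where $d=d(x_1,x_2)$. The exit times at $x_2$ form the set $\Theta+d\subset(0,T)$. The analogous sets for $\tilde u$ lie in $(-T,T)$ as well, and they are the same because $u=\tilde u$ outside $\bar\Omega$. Thus $\Theta+d=\Theta+\tilde d$, which forces $d=\tilde d$ at $(x_1,x_2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}(a)]
The operator $E$ does not depend on $f_0$, and we fix it. Let $\mathcal O\Subset\mathcal O_1\Subset\Omega_0$ be two layers of the form $\{a<\dist(x,\partial\Omega_0)<b\}$. We take them so close to $\partial\Omega_0$ that $\bar{\mathcal O}_1$ misses $\K$, $\Gamma$, and the compact set supporting the range of $E$. For the moment, we allow sources $f+f'$ with $f'\in C_0^{2n}(\mathcal O_1)$. The operator $A$ depends linearly on the source; let $A_{f'}$ be the part due to $f'$.

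\emph{Step 1.} We claim that, for every $s$,
\begin{equation}\label{lower}
\|E^tA_{f'}^th\|_{H^{s+1}}\le C_s\|f'\|_{C^{2n}}\|h\|_{H^s},\qquad h\in H^s(\K).
\end{equation}
Let $P(x,y)$ be the kernel of a real parametrix of $\Delta^n$, supported close to the diagonal. Modulo a smoothing operator applied to $f'$, we have
\[
f'=\int P(\cdot,y)\,\Delta^nf'(y)\,\dd y.
\]
The source $P(\cdot,y)$ is conormal to $\{y\}$, with a symbol of order $-2n$. Since $c$ is simple and $y\notin\K$, its wave near $\K$ is a sum of terms like \eqref{conormal} and their conjugates, with $\phi=\pm d(\cdot,y)$ and with symbols of order $-2n+(n-1)/2$.

The rays in the microsupport of the range of $E$ do not start at $y$. Hence they cross these fronts with non-zero deflection. The proof of Lemma~\ref{fio} shows that, near $\K$, the operator $A_{P(\cdot,y)}E$ is a sum of FIOs of graph type of order $-2n+(n+1)/2\le-1$. Their phases and amplitudes depend smoothly on $y\in\bar{\mathcal O}_1$. We integrate in $y$. Smooth sources contribute smoothing operators to $A$, which depend continuously on the source. This proves \eqref{lower}.

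By \eqref{lower}, $f'$ adds to \eqref{M} a term that gains one derivative. So the rest of Section~\ref{sec3} and Section~\ref{sec4} apply to $f+f'$. In particular, $h$ is smooth on the kernel of $\delta\Lambda$. Moreover, the operators $\M$ and $\delta\Lambda$ in \eqref{sharp} depend on $(f_0,f')\in C^\infty\times C^{2n}$ continuously in norm. If \eqref{sharp} holds for one source, it therefore holds for all nearby ones with a common constant. The same is then true of the local estimate \eqref{nonlin}, with a common $\eps$.

\emph{Step 2.} Call a source \emph{good} if $\delta\Lambda$ is injective and no pair $(\tilde c,\tilde f)$ with $\tilde c\in\mathcal B\setminus\{c\}$, $\|\tilde f\|_{L^2}\le M$ has the same data. Let $f$ be good, and suppose that
\[
f^{(i)}\to f\ \text{ in }L^2,\qquad \|\Lambda_{\tilde c_i}\tilde f_i-\Lambda_cf^{(i)}\|_{H^{-2}}\to0,
\]
with $\tilde c_i\in\mathcal B$ and $\|\tilde f_i\|_{L^2}\le M$. Every subsequence has a further subsequence along which $\tilde c_i\to\tilde c\in\mathcal B$ and $\tilde f_i\to\tilde f$ weakly. By \eqref{cont}, $\Lambda_{\tilde c}\tilde f=\Lambda_cf$, so $\tilde c=c$. Hence $\tilde c_i\to c$.

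This has two consequences. First, take $f^{(i)}=f$. We see that $\|\tilde c-c\|_{L^\infty}\le\eps$ whenever the data are close enough, so \eqref{nonlin} holds in that case by Theorem~\ref{fredholm}. When the data are not close, \eqref{nonlin} follows from the a priori bounds. Thus a good source has both properties of Theorem~\ref{main}. Second, since $\eps$ is locally uniform by Step 1, the good sources form an open set in the variables $(f_0,f')$.

\emph{Step 3.} Fix $f_0$ and $k\ge2n$. By Baire's theorem, there is a real $f'$, supported in $\bar{\mathcal O}$ and arbitrarily small in $C^k$, whose wave front set contains all the non-zero covectors over $\mathcal O$. By Step 1 and Lemma~\ref{layer}, $f+f'$ is good. By Step 2, it stays good when $f'$ is replaced by a close enough mollification. This is a smooth perturbation of $f_0$, small in $C^k$. Since $k$ is arbitrary, the good $f_0$ are dense.
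\end{proof}

\begin{proposition}\label{open}
Let $(c,f)$ satisfy the assumptions of Theorem~\ref{fredholm}, and let $\delta\Lambda$ be injective. Then the same is true after any small enough $C^\infty$ perturbation of $c$, of the $\partial\Omega_j$, and of the $f_j$.
\end{proposition}

\begin{proof}
By the implicit function theorem, regular crossings persist and depend continuously on $c$ and $\Gamma$. By compactness, no new crossings appear for the rays used in Proposition~\ref{contraction}. So (V) persists, with the same partition of unity and with $\epsilon/2$ in place of $\epsilon$.

The operators $E$ and $G$, and the parametrix of $\Lambda_c$, are obtained by solving eikonal and transport equations. Their phases and amplitudes stay in bounded sets of symbols, and the smoothing remainders stay bounded by the energy estimates. Hence we can take a common $s$, and \eqref{apriori} with $m=2$ holds with a common constant, once $\|\delta f\|_{H^{-3}}$ is added to its right-hand side.

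Suppose that the kernel is non-trivial along a sequence of perturbations tending to zero. Normalize its elements in $H^{-2}\times H^s$. A subsequence converges in $H^{-3}\times H^{s-1}$, and the limit is not zero by the uniform estimate. It lies in the kernel of the unperturbed $\delta\Lambda$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}(b)]
By Proposition~\ref{open}, it is enough to treat $c\equiv1$. Choose coordinates so that the ball $B$ is centered at $0$ and $\K\subset\{x_n>0\}$. Let $\delta\Lambda\{\delta f,h\}=0$. Then $h$ is smooth, and $A^th$ is smooth in $\Omega_0$.

By \eqref{Bh}, $A^th$ is a $\Psi$DO applied to $f$. Near $\partial B$, the source $f$ is a non-zero multiple of $\mathbf 1_B$ plus a smooth function. Let $A_B$ and $u_B$ correspond to the source $\mathbf 1_B$. By pseudolocality, $A_B^th$ is smooth everywhere. Since $\chi u_B$ is even in $t$,
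\[
A_B^th=\int\chi(t)\,\Delta\cos(t|D|)\big(hu_B(t)\big)\,\dd t.
\]
This function is compactly supported, so its Fourier transform in $\R^n$ decays rapidly:
\begin{equation}\label{decay}
\iint\chi(t)\cos(\lambda t)\,u_B(t,x)\,h(x)\,e^{-\ii\lambda x\cdot\omega}\,\dd x\,\dd t=O(\lambda^{-\infty}),\qquad|\omega|=1.
\end{equation}

The function $(1-\chi)u_B$ is smooth on $\R\times\K$, and its $t$-derivatives are $O(|t|^{-n})$. We may therefore drop $\chi$ in \eqref{decay}. Put $\mathcal J(\tau)=\int_{S^{n-1}}e^{\ii\tau\nu_1}\,\dd\nu$. The Fourier representation of $u_B$ then turns \eqref{decay} into
\[
\widehat{\mathbf 1_B}(\lambda\omega)\,b(\lambda,\omega)=O(\lambda^{-\infty}),\qquad b(\lambda,\omega)=\int h(x)\,e^{-\ii\lambda x\cdot\omega}\mathcal J(\lambda|x|)\,\dd x.
\]
Along a sequence $\lambda\to\infty$, we have $|\widehat{\mathbf 1_B}(\lambda\omega)|\ge\lambda^{-(n+1)/2}/C$. So $b$ decays rapidly along that sequence.

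Let $\omega_n>0$, and use polar coordinates $x=r\omega'$. By the stationary phase method,
\begin{align*}
\int_{S^{n-1}}h(r\omega')e^{-\ii\lambda r\omega'\cdot\omega}\,\dd\omega'&\sim e^{-\ii\lambda r}\sum_{i\ge0}(\lambda r)^{-\frac{n-1}2-i}L_i\big[h(r\,\cdot)\big](\omega),\\
\mathcal J(\lambda r)&\sim\sum_\pm e^{\pm\ii\lambda r}\sum_{i\ge0}a_i^\pm(\lambda r)^{-\frac{n-1}2-i},\qquad a_0^\pm\ne0.
\end{align*}
Here $L_i$ is an $O(n)$-invariant elliptic differential operator of order $2i$ on the sphere. It is thus a polynomial of degree $i$ in the spherical Laplacian $\Delta_S$. The terms containing $e^{-2\ii\lambda r}$ are negligible after integration in $r$. We obtain
\[
b(\lambda,\omega)\sim\sum_{j\ge0}\lambda^{1-n-j}p_j(\Delta_S)m_j(\omega),\qquad m_j(\omega)=\int_0^\infty h(r\omega)r^{-j}\,\dd r,
\]
where $p_j(\Delta_S)=\sum_{i\le j}a^+_{j-i}L_i$, and the polynomial $p_j$ has degree exactly $j$.

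All the coefficients of this expansion vanish. Since $m_j$ is compactly supported in the open upper hemisphere, $p_j(\Delta_S)m_j=0$ on the whole sphere. So $m_j$ is a finite sum of spherical harmonics. It vanishes on an open set, hence $m_j=0$. This holds for all $j$, and the Weierstrass theorem in the variable $1/r$ gives $h=0$. Then $\delta f=0$ by \eqref{known}.
\end{proof}

\section{Interfaces satisfying the visibility condition}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{cloud}]
Let $d$ be the distance in $\bar\Omega$ for the metric $c^{-2}\dd x^2$. By simplicity, it is smooth off the diagonal, and all geodesics in $\bar\Omega$ are minimizing. Set
\[
\theta=N^{-3/4},\qquad\eta=\theta^4,
\]
with $N$ large. The constants $C$ below do not depend on $N$ or $\ell$. The flow is Lipschitz, so there is $C_1$ such that any crossing $(t_0,q)$ with deflection $\vartheta$ satisfies
\begin{equation}\label{lip}
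|\gamma(t)-\pi(t,q)|\le C_1\vartheta,\qquad|t|\le T.
\end{equation}
Fix $\rho>0$ so small that the $4\rho$-neighborhood of $\K$ lies in $\Omega_0$. We also require that the Riemannian Hessian of $d(\cdot,y)$, restricted to the orthogonal complement of the gradient, is at least $1/C$ at distances up to $4\rho$.

\emph{Step 1. The fronts of $\Gamma_0$.} Let $W$ be the compact set of the points $(t,\pi(t,q))$, where $|t|\le T$ and $q$ is a unit conormal to $\Gamma_0$. For $x\in\K$, the times $t>0$ with $(t,x)\in W$ are critical values of $d(x,\cdot)$ on $\Gamma_0\setminus\{x\}$. By Sard's theorem, they form a null set. By compactness, there is $\rho_1>0$ with the following property. For each $x\in\K$ there is an interval $I_x\subset[\rho,2\rho]$ of length $\rho_1$, such that $I_x\times\{x\}$ is at distance at least $\rho_1$ from $W$.

Let $Z\subset W$ be the caustic over $\K$, i.e., the image of the points where $\pi\in\K$ and $\dd\pi$ is singular. By the Gauss lemma, $\dd t$ vanishes on the kernel of $\dd\pi$. So the map $(t,q)\mapsto(t,\pi(t,q))$ has rank less than $n$ at those points. Cover its $n$-dimensional domain by $C\eta^{-n/2}$ cubes of side $\eta^{1/2}$. A cube containing such a point is mapped into the $C\eta$-neighborhood of an $(n-1)$-dimensional disk of radius $C\eta^{1/2}$. Therefore
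\begin{equation}\label{cover}
Z\text{ is covered by }C\eta^{1/2-n}\text{ balls of radius }\eta.
\end{equation}

\emph{Step 2. The centers.} Let $(x,\xi)$ be a unit covector over $\K$, and let $y\ne x$. Set
\begin{equation}\label{ray}
t=d(x,y),\qquad\nu=\dd_xd(x,y),\qquad\omega=\nu-2\langle\nu,\xi\rangle_c\,\xi,
\end{equation}
and consider the bicharacteristic that passes through $(x,\omega)$ at time $t$. Call $y$ \emph{admissible} for $(x,\xi)$ if
\[
t\in I_x,\qquad-\theta\le\langle\nu,\xi\rangle_c\le-\theta/2,
\]
and this bicharacteristic stays at distance at least $\eta$ from $Z$ in space-time.

For $t\in[\rho,2\rho]$, the change of variables $y\mapsto(t,\omega)$ distorts volumes by a bounded factor. So the first two conditions define a set of volume at least $\theta/C$. Suppose that the bicharacteristic passes within $C\eta$ of $(t',x')\in Z$. This point is at distance at least $\rho_1$ from $(t,x)$, hence $d(x,x')\ge1/C$. By simplicity, $(t,\omega)$ is then within $C\eta$ of one of two values determined by $x$ and $(t',x')$. By \eqref{cover}, the third condition removes a volume at most $C\eta^{1/2}=C\theta^2$. Thus the admissible set has volume at least $\theta/C$.

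Call $y_j$ \emph{isolated} if no other center is within $13C_1\theta$ of it. Divide space into cubes of side $13C_1\theta$. At least the fraction $3^{-n}$ of the admissible volume lies in a family of cubes whose triples have disjoint interiors. Take a cube of this family, and let $V$ be its admissible volume. Since $N\theta^n\le1$, with probability at least $NV/C$ its triple contains exactly one center, and that center is an admissible point of the cube. These events are independent. So the probability that $(x,\xi)$ has no isolated admissible center is at most $e^{-N\theta/C}=e^{-N^{1/4}/C}$.

We apply this to an $(\eta/C)$-net of the unit covectors over $\K$, which has polynomially many points in $N$. With probability tending to $1$, every point of the net has an isolated admissible center. Using the same center for the nearby covectors, we find that every unit $(x,\xi)$ over $\K$ has an isolated center $y_j$ such that, in the notation \eqref{ray},
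\begin{equation}\label{adm}
\rho/2\le t\le3\rho,\qquad\dist((t,x),W)\ge\rho_1/2,\qquad-2\theta\le\langle\nu,\xi\rangle_c\le-\theta/4,
\end{equation}
and the bicharacteristic stays at distance at least $\eta/2$ from $Z$. Almost surely, no center lies on $\Gamma_0$. We fix such a configuration and let $\ell\to0$. The constants in $O(\ell)$ and $O(\ell^2)$ may depend on the configuration. They do not depend on $(x,\xi)$, by compactness.

\emph{Step 3. The new fronts.} Let $x'$ stay away from $y_i$. As $\ell\to0$, the function
\[
z\mapsto\big(d(x',y_i+\ell z)-d(x',y_i)\big)/\ell
\]
converges in $C^\infty$ to the non-zero linear function $z\mapsto\dd_yd(x',y_i)\cdot z$. The latter has exactly two critical points on $\partial S$, both non-degenerate. Hence, away from $y_i$, the $i$-th inclusion produces no caustics. Its fronts are $|t|=\phi_i^+(x')$ and $|t|=\phi_i^-(x')$, where
\begin{equation}\label{fronts}
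\phi_i^\pm=d(\cdot,y_i)+O(\ell),\qquad\phi_i^+-\phi_i^-=\ell w_i+O(\ell^2)\qquad\text{in }C^3.
\end{equation}
Here $w_i(x')\ge1/C$ is the oscillation of that linear function on $S$. It is constant along the geodesics issued from $y_i$, and $|\dd w_i|\le C$ at distances at least $\rho/4$ from $y_i$.

Given $(x,\xi)$ and its center $y_j$, define $\gamma$ by \eqref{ray}, but with $t=\phi_j^+(x)$ and $\nu=\dd\phi_j^+(x)$. This changes the bicharacteristic of Step 2 by $O(\ell)$. It crosses the front $t=\phi_j^+$ at $x$, and the transfer $-2\langle\nu,\xi\rangle_c\,\xi$ is a positive multiple of $\xi$. By \eqref{adm}, the deflection $\vartheta$ satisfies $\theta/3\le\vartheta\le5\theta$. By \eqref{lip}, $|\gamma(0)-y_j|\le6C_1\theta$. In particular $\gamma(0)\in\Omega_0$, so $\gamma$ is a ray.

By simplicity, and since $\omega\ne\nu$, the point $\gamma(0)$ stays away from $y_j$ as $\ell\to0$. It also stays away from the other centers. A crossing with a front of the $i$-th inclusion at time $t'$ occurs at distance $|t'|$ both from $\gamma(0)$ and from a point of that inclusion. It therefore stays away from $y_i$, and it is not at a caustic. The crossings with the fronts of $\Gamma_0$ are not at a caustic either, because the ray misses $Z$. It remains to show that all the other crossings have a deflection $\vartheta'>\vartheta$.

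For the fronts of $\Gamma_0$, we use \eqref{lip} at time $t$ together with \eqref{adm}. This gives $\vartheta'\ge1/C>5\theta$.

For the $i$-th inclusion, $i\ne j$, we use \eqref{lip} at time $0$. Since $y_j$ is isolated,
\[
C_1\vartheta'\ge|\gamma(0)-y_i|-O(\ell)\ge7C_1\theta-O(\ell),
\]
so again $\vartheta'>5\theta$.

Consider finally the $j$-th inclusion. In the limit $\ell=0$, a crossing time $t'$ satisfies $|t'|=d(\gamma(t'),y_j)$, and $t'=t$ is one solution. If there were another one, the triangle inequality for $y_j$, $\gamma(t)$, $\gamma(t')$ would be an equality. Then $\gamma$ would be a geodesic through $y_j$ with $\gamma(0)=y_j$, which is false. For small $\ell$, the crossing times are thus zeros, close to $t$, of the functions
\[
\beta_\pm(t')=\phi_j^\pm(\gamma(t'))-t'.
\]
By \eqref{transv}, $-2\dot\beta_\pm$ is the squared deflection at such a zero, and $\dot\beta_\pm=-\vartheta^2/2+O(\ell)$ at $t$. So each $\beta_\pm$ has one zero $t_\pm$ near $t$, and $t_+=t$. By \eqref{fronts},
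\begin{gather*}
t_+-t_-=2\ell w_j/\vartheta^2+O(\ell^2),\\
\dot\beta_+(t_+)-\dot\beta_-(t_-)=\ell\big(2w_j\ddot\beta_+(t)/\vartheta^2+\dot w_j\big)+O(\ell^2),
\end{gather*}
where $w_j$ and its derivative $\dot w_j$ along $\gamma$ are evaluated at $x$.

Up to $O(\ell)$, $\ddot\beta_+(t)$ is the Hessian of $d(\cdot,y_j)$ evaluated on $\dot\gamma$. The angle between $\dot\gamma$ and the radial direction is comparable to $\vartheta$, so $\ddot\beta_+(t)\ge\vartheta^2/C$. Since $w_j$ is constant in the radial direction, $|\dot w_j|\le C\theta$. The coefficient of $\ell$ in the last formula is therefore at least $1/C-C\theta>0$. Hence $-\dot\beta_-(t_-)>-\dot\beta_+(t_+)$ for small $\ell$, which means that $\vartheta'>\vartheta$. This proves (V).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let a piecewise smooth source with interface $\Gamma_0$ be given. By Theorem~\ref{cloud}, there are finitely many points $y_j$ such that adding $a\sum_j\mathbf 1_{y_j+\ell S}$, with small $\ell$ and any $a>0$, produces an interface satisfying (V). The added term is as small as we wish in $BV$ and in $L^\infty$. By Theorem~\ref{inj}(a), a further arbitrarily small smooth perturbation has properties (a) and (b).
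\end{proof}

\end{document}
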